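\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\bD}{\overline{\mathrm{D}}}
\newcommand{\pD}{{}^p\mathrm{D}}
\newcommand{\pH}{{}^p\mathcal{H}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
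\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Brylinski-Radon transformations and the moment map]{Brylinski-Radon transformations and the moment map in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the image of the Brylinski-Radon transform between any two Grassmannians of a vector space, in every characteristic and with finite coefficients. It is governed by one number, the dimension of the image of the singular support under the moment map. In characteristic $p>0$ the rank condition of Brylinski is not sufficient, which answers a question of Patel and Shuddhodan. We also characterize the image on flag varieties of all reductive groups, and reduce the simple perverse sheaves on flag varieties of $GL_N$ to those on whose singular support the moment map does not drop dimension.
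\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Brylinski \cite{Br} described, over $\mathbb C$, the perverse sheaves on a Grassmannian which come from projective space by the Radon transform. They are the ones whose singular support consists of covectors of rank at most one. Patel and Shuddhodan \cite{PS} proved a version in characteristic $p>0$ under a stronger condition on the singular support, and asked whether the rank condition is enough. We show that it is not, we find the optimal condition, and we prove the resulting theorem with projective space replaced by any Grassmannian.

\subsection{Summary of results}

\subsubsection{Singular supports and the moment map}
Fix an algebraically closed field $k$ of characteristic $p\geq0$, a prime $\ell\neq p$ and $\Lambda=\mathbb Z/\ell^e$. A \emph{sheaf} on $X$ is an object of $\rD(X)=\rD^b_c(X,\Lambda)$. Its \emph{constituents} are the Jordan-H\"older factors of its perverse cohomology sheaves $\pH^i$. We omit Tate twists, and write $f^\dagger=f^*[d]$ if $f$ is smooth of relative dimension $d$.

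Let $X=G/P$ be a flag variety of a connected reductive group $G$, and let $\mu\colon T^*X\to\mathfrak g^*$ be the moment map. Using Beilinson's singular support \cite{Be} we put
\[
\gamma(K)=\dim\mu(SS(K)),\qquad \gamma(0)=-\infty .
\]
Thus $\gamma(K)\leq\dim X$. The sheaves with $\gamma\leq m$ form a thick subcategory $\rD_{\leq m}(X)$. The quotient $\bD_m(X)=\rD_{\leq m}(X)/\rD_{\leq m-1}(X)$ inherits a perverse $t$-structure. Its heart $\cA_m(X)$ is the category of perverse sheaves with $\gamma\leq m$ modulo those with $\gamma<m$.

\subsubsection{Main result}
Let $V$ have dimension $N$, let $G=GL(V)$, and let $\bG_b=\Gr(b,N)$ be the Grassmannian of $b$-dimensional subspaces of $V$. Then
\[
T^*\bG_b=\{(W,A)\in\bG_b\times\End(V):\ \im A\subset W\subset\ker A\},\qquad\mu(W,A)=A,
\]
and the \emph{rank} of a covector is the rank of $A$. For $a\leq b$ let $p_1,p_2$ be the projections of $Q=\{U\subset W\}\subset\bG_a\times\bG_b$. The Brylinski-Radon transforms are $\cR_{a,b}=p_{2*}p_1^\dagger$ and $\check\cR_{a,b}=p_{1*}p_2^\dagger$.

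\begin{thm}\label{main}
Let $0\leq r\leq b\leq N-r$. Put $m=r(N-r)$, $\delta=(b-r)(N-b-r)$, $\cR=\cR_{r,b}$ and $\check\cR=\check\cR_{r,b}$.
\begin{enumerate}
\item If $K$ is perverse on $\bG_r$, then $\gamma(\pH^i\cR K)\leq m-|i|$ for all $i$. In particular $\cR\colon\bD_m(\bG_r)\to\bD_m(\bG_b)$ is $t$-exact.
\item In $\bD_m(\bG_r)$ there is a functorial isomorphism
\[
\check\cR\cR K[-\delta]\simeq\bigoplus_{j=0}^{\delta}K\otimes H^{2j}\big(\Gr(b-r,N-2r),\Lambda\big)[-2j].
\]
\item $\cR\colon\cA_m(\bG_r)\to\cA_m(\bG_b)$ is an equivalence, with inverse $\pH^{\delta}\circ\check\cR$.
\item Every nonzero sheaf $L$ on $\bG_b$ has $\gamma(L)=s(N-s)$ for a unique integer $0\leq s\leq\min(b,N-b)$.
\end{enumerate}
\end{thm}

We call $s$ the \emph{level} of $L$. By (4), the equivalences in (3) account for all simple perverse sheaves on $\bG_b$.

\begin{cor}\label{image}
Let $0\leq a\leq b\leq N$ and let $L$ be a simple perverse sheaf on $\bG_b$. Then $L$ is a constituent of $\cR_{a,b}K$ for some $K$ if and only if $\gamma(L)\leq a(N-a)$. If $a<\min(b,N-b)$, this is equivalent to $\gamma(L)<(a+1)(N-a-1)$.
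\end{cor}

The transforms $\check\cR_{a,b}$ are covered by passing to $V^*$. In characteristic zero the level is the largest rank of a covector in $SS(L)$ (Remark \ref{charzero}). In characteristic $p$ the rank condition fails whenever it is a proper condition and allows nonzero covectors.

\begin{thm}\label{example}
Let $p>0$ and $1\leq r<\min(b,N-b)$. There is a simple perverse sheaf $L$ on $\bG_b$ such that $SS(L)$ lies in $p_{2\circ}p_1^\circ T^*\bG_r$, the set of covectors of rank at most $r$, but $L$ is not a constituent of $\cR_{r,b}K$ for any $K$. For $r=1$ one can take $\gamma(L)=2N-4$.
\end{thm}

\subsubsection{Other flag varieties}
In the next two theorems we take $\Lambda=\bbF_\ell$, which loses nothing for simple perverse sheaves. For flag varieties $X,Y$ of $G$ and a $G$-orbit $O\subset X\times Y$, put
\[
\Phi_O(K)=\pr_{2*}(\pr_1^*K\otimes\IC_O)[-\dim X],\qquad\gamma(O)=\gamma(\Phi_O\Lambda_x),
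\]
where $\Lambda_x$ is the skyscraper sheaf at any $x\in X$. Let $Y^-$ be the flag variety opposite to $Y$, and let $q,q'$ be the projections of the open orbit $\Omega\subset Y\times Y^-$. Put $T_*=q'_*q^\dagger$ and $T_!=q'_!q^\dagger$.

\begin{thm}\label{general}
Let $G$ be any connected reductive group, $Y$ a flag variety of $G$, and $L\neq0$ a perverse sheaf on $Y$.
\begin{enumerate}
\item The largest $i$ with $\pH^i(T_*L)\neq0$ is $\gamma(L)-\dim Y$.
\item One has $\gamma(L)\leq m$ if and only if $L$ lies in the thick subcategory generated by the sheaves $\Phi_O(K)$, with $K\in\rD(X)$, $O\subset X\times Y$ and $\gamma(O)\leq m$. Here $X$ may run over all flag varieties, or be fixed to be $Y^-$.
\end{enumerate}
In particular $\gamma(L)=\gamma(O)$ for some orbit $O\subset Y^-\times Y$.
\end{thm}

For $G=GL(V)$ and a partition $\lambda$ of $N$, let $X_\lambda$ be the variety of flags of type $\lambda$, that is, with successive quotients of dimensions $\lambda_1,\lambda_2,\dots$. Put $d_\lambda=\dim X_\lambda$.

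\begin{thm}\label{flags}
Let $Y$ be the variety of flags in $V$ of any type $\mathbf b$. The simple perverse sheaves on $Y$ are in bijection with the triples $(\lambda,O,K)$, where $\lambda$ is a partition of $N$, $O\subset X_\lambda\times Y$ is an orbit, $K$ is a simple perverse sheaf on $X_\lambda$, and $\gamma(O)=\gamma(K)=d_\lambda$. More precisely, $\Phi_O(K)$ is simple in $\cA_{d_\lambda}(Y)$, and each simple object of each $\cA_m(Y)$ arises from exactly one triple. For given $\lambda$, the number of such orbits $O$ is the Kostka number $K_{\lambda\mathbf b}$.
\end{thm}

Unlike Theorem \ref{main}, this describes only the simple objects, not the extensions between them.

\subsection{Comparison with previous work}
\begin{enumerate}
\item The theorem \cite[Theorem 1.1]{PS} concerns $r=1$. It describes the image by the condition $SS(L)\subset p_{2\circ}p_1^\circ C$, where $C\subset T^*\bG_1$ is a closed cone of dimension $N-1$ (the dimension is specified in \cite[\S3.2]{PS}). Since $\mu(p_{2\circ}p_1^\circ C)=\mu(C)$, Theorem \ref{main} contains that result. For $2\leq b\leq N-2$ it allows cones $C$ of any dimension up to $2N-5$, and by Theorem \ref{example} it cannot allow $2N-4$. Theorem \ref{example} for $r=1$ gives the sheaf whose existence is asked about at the end of \cite{PS}.

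\item Over $\mathbb C$, with complex coefficients, the case $r=1$ is \cite[Th\'eor\`eme 5.5]{Br}. Transforms along open orbits were studied for $D$-modules by Marastoni \cite{Ma} and Yahiro \cite{Ya}. Theorem \ref{main}(2) is a form of the commutation relation for categorical $\mathfrak{sl}_2$-actions, and the filtration by level is modelled on their isotypic filtration \cite{CR,CDK}. The issue here is to read this filtration from the singular support in the presence of wild ramification.

\item Theorem \ref{general}(1) is an \'etale counterpart of results of Bezrukavnikov and Losev \cite{BL,Lo}, who compute the dimension of the support of a holonomic module by a long wall-crossing functor. Their argument uses homological duality for modules over filtered algebras and isotropic supports. Neither is available here.
\end{enumerate}

\subsection{Idea of the proof}

\subsubsection{Theorem \ref{general}}
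For sheaves $K,M$ on $Y$, the complexes $R\Gamma(Y,g^*K\otimes M)$ form a sheaf $K\star M$ on $G$. Such families, combined with Artin vanishing, are used for generic vanishing in \cite{RS}. We look at the stalk at $g=1$. The fibres of $SS(K\star M)$ have dimension at most $\gamma(K)$, and this bounds the degrees in which that stalk lives. A second estimate, proved with vanishing cycles, shows that the bound is attained. Part (2) follows by truncating the kernel of a high power of $T_*$.

\subsubsection{Theorems \ref{main} and \ref{flags}}
On opposite Grassmannians every $\Phi_O$ factors through a Grassmannian of dimension $\gamma(O)$. So Theorem \ref{general} gives essential surjectivity, without the descent argument of \cite{PS}. For other flags we obtain such a factorization modulo smaller sheaves, using Young's rule and Fourier transforms.

\subsubsection{Theorem \ref{example}}
We use the locus where a Hermitian form degenerates. Such forms are a classical source of inseparability in projective duality \cite{Wa}.

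\section{Background and first observations}

\subsection{Reminders on singular support}\label{SS}
Let $K$ be a sheaf on a smooth connected variety $X$. We use the operations $h^\circ,f_\circ$ and the notion of transversality of \cite[\S1.2]{Be}, and the following facts.
\begin{enumerate}
\item[(S1)] If $K\neq0$, then $SS(K)$ is a closed cone of pure dimension $\dim X$ whose base is the support of $K$. It is the union of the singular supports of the constituents of $K$ \cite[1.3, 1.4, 2.3]{Be}.
\item[(S2)] $SS(h^*K)\subset h^\circ SS(K)$ if $h$ is $SS(K)$-transversal, with equality if $h$ is smooth. If $f$ is proper, $SS(f_*K)\subset f_\circ SS(K)$ \cite[1.4, 2.2]{Be}.
\item[(S3)] A closed cone $C$ contains $SS(K)$ if and only if every function $h$ on an open subset of $X$, with $dh$ avoiding $C$, is locally acyclic relative to $K$ \cite[1.5]{Be}. The latter means that the vanishing cycles $\phi_{h-c}K$ are zero for all $c\in k$.
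\item[(S4)] If $\Lambda$ is a field, then $SS(\bbD K)=SS(K)$ for the Verdier dual \cite{Sa1}, and $SS(K\boxtimes M)\subset SS(K)\times T^*Y$ for any sheaf $M$ on a smooth $Y$ \cite[Proposition 2.1]{Sa2}.
\end{enumerate}
Nearby and vanishing cycles are shifted so as to be $t$-exact \cite[\S4]{Il}.

Restriction of scalars from $\bbF_\ell$ to $\Lambda$ is $t$-exact, preserves singular supports, and commutes with direct and inverse images. Every simple perverse $\Lambda$-sheaf is in its image. Accordingly \emph{we take $\Lambda=\bbF_\ell$ from now on, except in Section \ref{secmain}}.

\subsection{Wide subcategories}\label{wide}
A full subcategory $\cW$ of an abelian category is \emph{wide} if it is closed under kernels, cokernels and extensions. If $\cW\subset\cA_m(Y)$ is wide, the long exact sequence shows that the objects of $\bD_m(Y)$ with all cohomology in $\cW$ form a thick subcategory. This holds for any $\Lambda$. For the $t$-structure on $\bD_m(Y)$ see \cite[\S3.6]{GL}.

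\subsection{Kernels}
Let $X,Y$ be flag varieties of $G$. A \emph{kernel} is an object $\cK$ of the $G$-equivariant bounded constructible derived category of $X\times Y$. There are finitely many orbits and the stabilizers are connected, so the simple perverse kernels are the $\IC_O$. We define $\Phi_\cK$ and $\gamma(\cK)=\gamma(\Phi_\cK\Lambda_x)$ as for $\IC_O$. The identity functor has kernel $\one=\IC_\Delta$, where $\Delta$ is the diagonal.

\begin{lem}\label{kernels}
\begin{enumerate}
\item The functor $\cK\mapsto\Phi_\cK\Lambda_x$ is $t$-exact. It sends the $\IC_O$ to pairwise non-isomorphic self-dual simple perverse sheaves.
\item A composite of functors $\Phi_\cK$ is again given by a kernel.
\item $\bbD\Phi_\cK\bbD\simeq\Phi_{\bbD\cK}$, and the right adjoint of $\Phi_\cK$ is given by a kernel.
\end{enumerate}
\end{lem}

\begin{proof}
Locally on $X$, a section of $G\to X$ gives an automorphism of $X\times Y$ over $X$ which turns $\cK$ into a pullback from $Y$, and $\pr_1^*K\otimes\cK$ into an external product. This gives (1) and the duality formula. Base change gives (2). The right adjoint is $L\mapsto\bbD\,\pr_{1*}(\cK\otimes\pr_2^*\bbD L)[\dim X]$. By the duality formula, its kernel is a shift of the transpose of $\bbD\cK$.
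\end{proof}

By (1) and (S1), $\gamma(\cK)$ is the largest $\gamma(O)$ among the constituents $\IC_O$ of $\cK$.

\section{Preliminary results}

\subsection{Two microlocal estimates}

\begin{lem}\label{amplitude}
Let $f\colon Z\to S$ be a proper map of smooth varieties and $M$ a perverse sheaf on $Z$. For $\zeta\in T^*_sS$ put $Z_\zeta=\{z\in f^{-1}(s):df_z(\zeta)\in SS(M)\}$. Then
\[
SS(\pH^if_*M)\subset\Sigma:=\{\zeta\in T^*S:\dim Z_\zeta\geq|i|\}.
\]
\end{lem}

\begin{proof}
The $Z_\zeta$ are the fibres of a proper map to $T^*S$, so $\Sigma$ is a closed cone. Let $h$ be a function on an open subset of $S$ with $dh$ avoiding $\Sigma$, and let $c\in k$. By $t$-exactness and proper base change,
\[
\phi_{h-c}(\pH^if_*M)\simeq\pH^if_*\big(\phi_{hf-c}M\big).
\]
The perverse sheaf $\phi_{hf-c}M$ is supported where $d(hf)\in SS(M)$. The fibre of this set over $s$ is $Z_{dh(s)}$, which is empty or of dimension less than $|i|$. So the right side is zero by \cite[4.2.4]{BBDG}. Now apply (S3).
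\end{proof}

\begin{lem}\label{stalk}
Let $M$ be perverse on a smooth variety $S$ of dimension $n$, and let $s\in S(k)$. If the fibre $SS(M)_s$ has dimension at most $m$, where $m\geq0$, then the stalk $M_s$ lies in degrees $\leq m-n$.
\end{lem}

\begin{proof}
We use induction on $n$. If $n\leq m$, this follows from perversity. Otherwise, after shrinking $S$, there is a smooth function $h$ with $h(s)=0$ and $dh$ avoiding $SS(M)$. Put $S'=h^{-1}(0)$. Since $\phi_hM=0$, the sheaf $M'=M|_{S'}[-1]$ is the sheaf of nearby cycles, and hence perverse. The inclusion of $S'$ is $SS(M)$-transversal, so $\dim SS(M')_s\leq m$ by (S2). By induction $M_s[-1]$ lies in degrees $\leq m-n+1$.
\end{proof}

\subsection{A family over the group}
Let $X$ be a flag variety. The map $\sigma\colon G\times X\to X\times X$, $(g,x)\mapsto(gx,x)$, is smooth. For sheaves $K,M$ on $X$ put
\[
K\star M=\pr_{G*}\,\sigma^\dagger(K\boxtimes M)\in\rD(G).
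\]
This operation commutes with Verdier duality. We identify $T^*G$ with $G\times\mathfrak g^*$ by right translations. For $j\geq0$ put
\[
C_j(K)=\{A\in\mathfrak g^*:\dim(\mu^{-1}(A)\cap SS(K))\geq j\}.
\]
Since $\mu$ is proper, this is a closed cone in $C_0(K)=\mu(SS(K))$. By (S1) its dimension is at most $\dim X-j$.

\begin{prop}\label{star}
If $K$ and $M$ are perverse, then $SS(\pH^i(K\star M))\subset G\times C_{|i|}(K)$.
\end{prop}

\begin{proof}
At $(g,x)$, the map $d\sigma$ sends $(\xi,\eta)\in T^*_{gx}X\times T^*_xX$ to $(\mu(\xi),g^*\xi+\eta)$. Apply Lemma \ref{amplitude} to $\pr_G$ and the perverse sheaf $\sigma^\dagger(K\boxtimes M)$. By (S2) and (S4), if $x\in Z_{(g,A)}$, then there is $\xi\in SS(K)_{gx}$ with $\mu(\xi)=A$. Hence $\dim Z_{(g,A)}\leq\dim(\mu^{-1}(A)\cap SS(K))$.
\end{proof}

\begin{cor}\label{exact}
Let $\cK$ be a perverse kernel on $X\times Y$ and $K$ a perverse sheaf on $X$. Then
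\[
\gamma(\pH^i\Phi_\cK K)\leq\min\big(\gamma(K),\ \dim X-|i|\big).
\]
In particular $\pH^i\Phi_\cK K=0$ for $|i|>\dim X$. For arbitrary kernels and sheaves, $\gamma(\Phi_\cK K)\leq\gamma(K)$.
\end{cor}

\begin{proof}
Fix $y\in Y$ and let $o\colon G\to Y$ be the orbit map. The sheaf $M=\cK|_{X\times y}[-\dim Y]$ is perverse by Lemma \ref{kernels}(1). Base change and equivariance give $o^\dagger\Phi_\cK K\simeq K\star M$. The map $do$ sends $\eta\in T^*_{gy}Y$ to $(g,\mu(\eta))$. So (S2) and Proposition \ref{star} give $\mu(SS(\pH^i\Phi_\cK K))\subset C_{|i|}(K)$. The last assertion follows by d\'evissage.
\end{proof}

Thus all the functors $\Phi_\cK$, and the adjunctions between them, descend to the categories $\bD_m$.

\section{Proof of Theorem \ref{general}}

Put $d=\dim Y=\dim Y^-$. We write $T_!,T_*$ for the functors in both directions between $Y$ and $Y^-$. Then $T_*\simeq\bbD T_!\bbD$ is right adjoint to $T_!$. The variety $\Omega$ is the quotient of $G$ by a Levi subgroup, so it is affine. Hence the kernel of $T_!$, the extension by zero of $\Lambda_\Omega[2d]$, is perverse. By Lemma \ref{kernels}(3), $T_*$ has a perverse kernel too.

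\subsection{An application of Artin vanishing}
The first lemma is well known for $D$-modules \cite{Ma,Ya}. We give a proof for our coefficients.

\begin{lem}\label{invertible}
$T_!$ and $T_*$ are mutually inverse equivalences.
\end{lem}

\begin{proof}
For $y\in Y$ let $j_y\colon\Omega_y\hookrightarrow Y^-$ be the open cell of points opposite to $y$. The costalk of $T_*T_!\Lambda_y$ at $z\in Y$ is
\[
\RHom(T_!\Lambda_z,T_!\Lambda_y)=R\Gamma(\Omega_z,j_{y!}\Lambda).
\]
Choose a maximal torus fixing $y$ and $z$. It has a unique fixed point $z^-$ in $\Omega_z$, and one of its cocharacters contracts $\Omega_z$ to $z^-$. As $j_{y!}\Lambda$ is equivariant for the torus, the contraction lemma \cite{Sp} identifies the complex above with the stalk $(j_{y!}\Lambda)_{z^-}$. The only fixed point opposite to $z^-$ is $z$, so this stalk is $\Lambda$ if $y=z$ and zero otherwise. Thus $T_*T_!\Lambda_y\simeq\Lambda_y$. By Lemma \ref{kernels}, $T_*T_!$ has kernel $\one$. By duality so does $T_!T_*$.
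\end{proof}

\begin{prop}\label{vanishing}
Let $L$ be perverse on $Y$ and $K$ perverse on $Y^-$. Then $\Hom(L,T_!K[i])=0$ for $i<d-\gamma(L)$.
\end{prop}

\begin{proof}
The map $\tau\colon G\times\Omega\to Y\times Y^-$, $(g,y,y^-)\mapsto(gy,y^-)$, is smooth. Base change and the projection formula give
\[
\bbD L\star T_!K\simeq\pr_{G!}\,\tau^\dagger(\bbD L\boxtimes K).
\]
Since $G\times\Omega\to G$ is affine, this lies in $\pD^{\geq0}$ by Artin vanishing \cite[4.1.2]{BBDG}. So its dual $M=L\star\bbD T_!K$ lies in $\pD^{\leq0}$.

By Proposition \ref{star} and d\'evissage, every $\pH^jM$ has singular support in $G\times\mu(SS(L))$. By Lemma \ref{stalk}, the stalk of $M$ at $1\in G$ therefore lies in degrees $\leq\gamma(L)-\dim G$. This stalk is $R\Gamma(Y,L\otimes\bbD T_!K)[\dim G-d]$. Hence $R\Gamma(Y,L\otimes\bbD T_!K)$ lies in degrees $\leq\gamma(L)-d$. Its dual is $\RHom(L,T_!K)$.
\end{proof}

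\subsection{Proof of Theorem \ref{general}, (1) and a corollary}
Put $m=\gamma(L)$, and let $i$ be the largest integer with $K=\pH^iT_*L\neq0$. Applying $T_!$ to the truncation map $T_*L\to K[-i]$ gives a nonzero map $L\to T_!K[-i]$. So $i\leq m-d$ by Proposition \ref{vanishing}.

By Lemma \ref{invertible} and Corollary \ref{exact}, $\gamma(T_*L)=m$. By Corollary \ref{exact}, $\gamma(\pH^jT_*L)<m$ for $j<m-d$. Therefore $\gamma(\pH^{m-d}T_*L)=m$, and $i=m-d$. \qed

\medskip
The argument also shows that $T_*[m-d]\colon\bD_m(Y)\to\bD_m(Y^-)$ is a $t$-exact equivalence.

\begin{cor}\label{ideal}
For any kernel $\cK$ on $X\times Y$ and any sheaf $K$ on $X$, $\gamma(\Phi_\cK K)\leq\gamma(\cK)$.
\end{cor}

\begin{proof}
Assume $L=\Phi_\cK K\neq0$, and choose $j$ with $\gamma(\pH^jL)=\gamma(L)=m$. By the preceding observation, $\pH^{j+n(m-d)}T_*^nL\neq0$ for all $n\geq0$.

By Theorem \ref{general}(1), $T_*^n\Phi_\cK\Lambda_x$ lies in perverse degrees $\leq n(\gamma(\cK)-d)+c$, with $c$ independent of $n$. By Lemma \ref{kernels}(1), so does the kernel of $T_*^n\Phi_\cK$. By Corollary \ref{exact}, so does $T_*^nL$, with a larger constant $c$. Letting $n\to\infty$ gives $m\leq\gamma(\cK)$.
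\end{proof}

\subsection{Proof of Theorem \ref{general}, (2)}
By Corollary \ref{ideal}, the thick subcategory in question lies in $\rD_{\leq m}(Y)$. Conversely, let $\gamma(L)\leq m$. If $m\geq d$, then every orbit has $\gamma(O)\leq m$, and it suffices to write $L\simeq T_!(T_*L)$. So assume $c=d-m-1\geq0$, and fix $n>d$.

For perverse $M$, Corollary \ref{exact} gives $\gamma(\pH^iT_*M)\leq m$ for $i<-c$. As $T_*$ preserves $\rD_{\leq m}$, induction gives $\gamma(\pH^iT_*^nM)\leq m$ for $i<-nc$. Let $\cS$ be the kernel of $T_*^n$, and let $\cS'={}^p\tau_{<-nc}\cS$ and $\cS''={}^p\tau_{\geq-nc}\cS$. Taking $M=\Lambda_y$ we see that $\gamma(\cS')\leq m$. Consider the triangle
\[
\Phi_{\cS'}L\longrightarrow T_*^nL\longrightarrow\Phi_{\cS''}L\xrightarrow{+1}.
\]
The middle term lies in $\pD^{\leq-nc-n}$ by part (1). The last term lies in $\pD^{\geq-nc-d}$ by Corollary \ref{exact}. Since $n>d$, the second arrow is zero, and $T_*^nL$ is a direct summand of $\Phi_{\cS'}L$.

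Let $\cK$ be the kernel on $Y^-\times Y$ of $T_!^n\Phi_{\cS'}T_!$. Then $L$ is a direct summand of $\Phi_\cK(T_*L)$. By Corollaries \ref{exact} and \ref{ideal}, $\gamma(\cK)\leq m$. So $\cK$ is an iterated extension of shifts of kernels $\IC_O$ with $\gamma(O)\leq m$. This proves (2).

Finally, if no orbit in $Y^-\times Y$ had $\gamma(O)=\gamma(L)$, then (2) would give $\gamma(L)\leq\gamma(L)-1$. \qed

\section{Proof of Theorem \ref{main}}\label{secmain}

In this section $\Lambda=\mathbb Z/\ell^e$ and $G=GL(V)$. The numbers $\gamma(O)$ are still computed over $\bbF_\ell$.

\subsection{Proof of Theorem \ref{main}, (1) and (4)}
By d\'evissage it suffices to treat simple perverse sheaves, and so to work over $\bbF_\ell$. The functors $\cR_{a,b}$ and $\check\cR_{a,b}$ have the perverse kernel $\Lambda_Q[\dim Q]$. Thus Corollary \ref{exact} gives (1). It also shows that these functors do not raise $\gamma$, for any $\Lambda$. Part (4) follows from the last assertion of Theorem \ref{general} and the next lemma, because $\bG_b^-=\bG_{N-b}$.

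Let $a+b\leq N$. The orbits in $\bG_a\times\bG_b$ are $O_s=\{\dim(U\cap W)=s\}$, for $0\leq s\leq\min(a,b)$. Let $\pi_s$ be the projection to $\bG_a\times\bG_b$ of the smooth variety of triples $(S,U,W)$ with $S\in\bG_s$ and $S\subset U\cap W$. Put $\cE_s=\pi_{s*}\Lambda$.

\begin{lem}\label{small}
Up to shifts, $\cE_s$ is the intermediate extension of the constant sheaf on $O_s$, and its transform is $\cR_{s,b}\check\cR_{s,a}$. If $a+b=N$, then $\gamma(O_s)=s(N-s)$.
\end{lem}

\begin{proof}
The map $\pi_s$ is an isomorphism over $O_s$. For $t>s$ its fibres over $O_t$ are $\Gr(s,t)$, of dimension $s(t-s)$. The codimension of $O_t$ in $\overline O_s$ is $(t-s)(N-a-b+t+s)>2s(t-s)$. So $\pi_s$ is small. The formula for the transform is base change. It gives $\gamma(O_s)\leq\dim\bG_s=s(N-s)$.

Let $a+b=N$ and fix $U$. The singular support of $\Phi_{O_s}\Lambda_U$ contains the conormal bundle of $\{W:\dim(U\cap W)=s\}$. This consists of the $(W,A)$ with $\im A\subset U\cap W$ and $U+W\subset\ker A$. Every $A\colon V/U\to U$ of rank $s$ occurs: take for $W$ the sum of $\im A$ and a complement of $U$ in the kernel of $A$ on $V$. These $A$ form a variety of dimension $s(N-s)$.
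\end{proof}

\subsection{Proof of Theorem \ref{main}, (2)}
Let $B$ be the direct image of $\Lambda$ under $Q\times_{\bG_b}Q\to\bG_r\times\bG_r$. By base change,
\begin{equation}\label{composite}
\check\cR\cR K[-\delta]\simeq\pr_{2*}(\pr_1^*K\otimes B)[2r(b-r)].
\end{equation}
Since $2r\leq N$, Lemma \ref{small} applies to $\bG_r\times\bG_r$. We claim that
\begin{equation}\label{split}
B\simeq\bigoplus_{s=0}^r\cE_s\otimes M_s
\end{equation}
for graded free $\Lambda$-modules $M_s$ in even degrees. The argument is the usual one for parity sheaves \cite{JMW}.

Call a sheaf \emph{even} if the cohomology sheaves of its $*$- and $!$-restrictions to each orbit are constant, free, and zero in odd degrees. The sheaves $B$ and $\cE_s$ are even. Indeed, they are self-dual up to an even shift, and the proper maps defining them are Grassmann bundles (possibly empty) over each orbit. The orbits have no odd cohomology, being affine space bundles over flag varieties.

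Let $B'$ be even and supported on $\overline O_s$. Its restriction to $O_s$ is then a sum of even shifts of $\Lambda$, so it is isomorphic there to some $E=\cE_s\otimes M_s$. Let $i$ be the inclusion of $\overline O_s\setminus O_s$. The obstructions to extending this isomorphism and its inverse lie in $\Hom(i^*E,i^!B'[1])$ and $\Hom(i^*B',i^!E[1])$. Both groups vanish, by evenness and d\'evissage over the orbits. The resulting composite $E\to B'\to E$ is an isomorphism, because it is one on $O_s$ and the $\pH^jE$ are intermediate extensions. So $B'\simeq E\oplus B''$ with $B''$ even and supported on $\overline O_s\setminus O_s$. Induction gives \eqref{split}.

On $O_t$ the stalks of $B$ and $\cE_s$ have Poincar\'e polynomials $\binom{N-2r+t}{N-b}_q$ and $\binom ts_q$, with $q$ in degree $2$. The matrix $\binom ts_q$ is unitriangular, so these determine the $M_s$. The $q$-Vandermonde identity
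\[
\binom{N-2r+t}{N-b}_q=\sum_sq^{s(b-2r+s)}\binom{N-2r}{N-b-s}_q\binom ts_q
\]
shows that $M_r$ has Poincar\'e polynomial $q^{r(b-r)}\binom{N-2r}{b-r}_q$.

Now $\cE_r$ is the constant sheaf on the diagonal. For $s<r$ the transform with kernel $\cE_s$ factors through $\bG_s$, so its values have $\gamma\leq s(N-s)<m$. Substituting \eqref{split} in \eqref{composite} proves (2). \qed

\subsection{Proof of Theorem \ref{main}, (3) and Corollary \ref{image}}
The functor $\check\cR[-\delta]$ is right adjoint to $\cR$. For $K\in\cA_m(\bG_r)$ consider the unit $\eta\colon K\to\check\cR\cR K[-\delta]$. By (2), its target lies in degrees $\geq0$, with $\pH^0\simeq K$ and $\pH^1=0$. Let $K_0$ be the kernel of $\pH^0\eta$. The map $\cR K_0\to\cR K$ is zero by adjunction and injective by (1). So $\cR K_0=0$, and $K_0=0$ by (2). As $K$ has finite length, $\pH^0\eta$ is an isomorphism. Thus the cone of $\eta$ lies in degrees $\geq2$, and
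\[
\Hom(K',K[i])\simeq\Hom(\cR K',\cR K[i])\qquad(K'\in\cA_m(\bG_r),\ i=0,1).
\]
Hence $\cR$ is exact and fully faithful on $\cA_m(\bG_r)$, and its essential image $\cW$ is wide.

Let $L$ be a simple perverse sheaf on $\bG_b$ with $\gamma(L)=m$. By Theorem \ref{general}(2), Lemma \ref{small} and restriction of scalars, $L$ lies in the thick subcategory generated by the sheaves $\cR_{s,b}K$ with $s\leq r$. In $\bD_m(\bG_b)$ those with $s<r$ vanish, and those with $s=r$ have cohomology in $\cW$. So $L\in\cW$ by \S\ref{wide}. Since $\cW$ is closed under extensions, $\cW=\cA_m(\bG_b)$. The formula for the inverse is the term $j=\delta$ in (2). This proves (3).

In Corollary \ref{image}, the condition is necessary because $\cR_{a,b}$ does not raise $\gamma$. Conversely, if $\gamma(L)\leq a(N-a)$, the level $r$ of $L$ is at most $a$. By (3), $L$ is a constituent of some $\cR_{r,b}K$. By base change and the Leray-Hirsch theorem for a Grassmann bundle, a shift of $\cR_{r,b}K$ is a summand of $\cR_{a,b}\cR_{r,a}K$. The last assertion follows from (4). \qed

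\begin{rem}\label{charzero}
The square-zero endomorphisms of rank $s$ form a conjugacy class $\mathcal O_s$ of dimension $2s(N-s)$. The fibres of $\mu\colon T^*\bG_b\to\End(V)$ over it are $\Gr(b-s,N-2s)$, of dimension $\dim\bG_b-s(N-s)$. So a component $C$ of $SS(L)$ of generic rank $s$ has $\dim\mu(C)\geq s(N-s)$.

If $p=0$, then $C$ is Lagrangian \cite[\S1.3]{Be}. On $\mu^{-1}(\mathcal O_s)$ the symplectic form is pulled back from $\mathcal O_s$. By generic smoothness $\mu(C)\cap\mathcal O_s$ is isotropic, so equality holds. Thus in characteristic zero the level is the largest rank of a covector in $SS(L)$.
\end{rem}

\section{Proof of Theorem \ref{flags}}

We return to $\Lambda=\bbF_\ell$, with $G=GL(V)$.

\subsection{Counting kernels}

\begin{lem}\label{count}
\begin{enumerate}
\item Every orbit $O\subset X_\lambda\times Y$ has $\gamma(O)\leq d_\lambda$, and equality holds for exactly $K_{\lambda\mathbf b}$ orbits. If $Y=X_\nu$ with $d_\nu=d_\lambda$, equality holds only when $\nu=\lambda$ and $O=\Delta$.
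\item Let $O\subset Y'\times Y$ be an orbit with $\gamma(O)=m$. Then $\IC_O$ is a constituent of the kernel of $\Phi_{O_2}\Phi_{O_1}$, for some $O_1\subset Y'\times X_\lambda$ and $O_2\subset X_\lambda\times Y$ with $\gamma(O_1)=\gamma(O_2)=d_\lambda=m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M_X$ be the permutation representation of $S_N$ over $\mathbb Q$ on the coordinate flags in $X$. To a kernel $\cK$ on $X\times Y$ attach the matrix of Euler characteristics $\chi((\Phi_\cK\Lambda_x)_y)$, indexed by coordinate flags. The $G$-orbits on $X\times Y$ correspond to the $S_N$-orbits on pairs of coordinate flags. So the classes $[\IC_O]$ form a basis of $\Hom_{S_N}(M_X,M_Y)$. Composition of kernels corresponds to composition of maps, because a variety with a torus action has the same Euler characteristic as its fixed locus.

By Young's rule, the irreducible module $S^\lambda$ occurs $K_{\lambda\mathbf b}$ times in $M_Y$. In particular, $M_{X_\lambda}$ is the sum of $S^\lambda$ and modules $S^\nu$ with $\nu$ strictly dominating $\lambda$. Such $\nu$ have $d_\nu<d_\lambda$, since $2d_\lambda=N^2-\sum\lambda_i^2$.

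In each space $\Hom_{S_N}(M_X,M_Y)$, let $I_m$ be the span of the $[\IC_O]$ with $\gamma(O)\leq m$. By Corollaries \ref{exact} and \ref{ideal}, $I_m$ is stable under composition on both sides. Let $J_m$ consist of the maps whose image involves only $S^\lambda$ with $d_\lambda\leq m$. It is spanned by maps factoring through some $M_{X_\lambda}$ with $d_\lambda\leq m$. Hence $J_m\subset I_m$.

We claim that $I_m=J_m$. Otherwise some element of $I_m$ is nonzero on a copy of $S^\lambda$ with $d_\lambda>m$. Composing on both sides, we find that the projector of $M_{X_\lambda}$ onto $S^\lambda$ lies in $I_m$. The complementary projector lies in $J_{d_\lambda-1}$. So $[\one]\in I_{d_\lambda-1}$, which is false because $\gamma(\one)=\dim\mu(T^*_xX_\lambda)=d_\lambda$.

Assertion (1) follows by comparing dimensions. For (2), $[\IC_O]\in J_m$ is a linear combination of products $[\IC_{O_2}][\IC_{O_1}]$ through varieties $X_\lambda$ with $d_\lambda\leq m$. So $\IC_O$ is a constituent of one of the composite kernels. Then $m\leq\gamma(O_i)\leq d_\lambda$ by Corollaries \ref{exact} and \ref{ideal}.
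\end{proof}

\subsection{Self-extensions of the identity kernel}
The next proof imitates the derivatives of Bernstein and Zelevinsky \cite{BZ}.

\begin{lem}\label{loop}
Let $X$ be a variety of flags in $V$. The quotient of the category of perverse kernels on $X\times X$ by the Serre subcategory generated by the $\IC_O$ with $O\neq\Delta$ is semisimple.
\end{lem}

\begin{proof}
Write flags as $0=F_0\subset\dots\subset F_t=V$, of type $(a_1,\dots,a_t)$, allowing $a_j=0$. For $0\leq i\leq t$ put
\[
Z_i=\{(F,F',\xi)\in X\times X\times V^*:\ \xi(F_i+F'_i)=0\}.
\]
Let $E$ be the constant perverse sheaf on the smooth subvariety $\{F=F'\}$ of $Z_i$. Call a $GL(V)$-equivariant perverse sheaf $M\not\simeq E$ on $Z_i$ a \emph{loop} if its socle and cosocle are both isomorphic to $E$.

If the lemma fails, there is a non-split extension of $\one$ by $\one$ in the quotient. A lift of minimal length is a loop on $Z_t=X\times X$. It stays a loop when the coefficient field or the algebraically closed ground field is changed, since its constituents are the $\IC_O$. So for $p>0$ we may adjoin the $p$-th roots of unity to $\Lambda$, and for $p=0$ we may assume $k=\mathbb C$. We show by induction on $\dim V$ that no $Z_i$ carries a loop. This is clear for $V=0$.

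Let $V\neq0$ and let $M$ be a loop on $Z_i$. A loop on $Z_t$ pulls back to a loop on $Z_0=X\times X\times V^*$, by \cite[4.2.5, 4.2.6]{BBDG}. Also $Z_i=Z_{i+1}$ if $a_{i+1}=0$. So we may assume that $i<t$ and $a_{i+1}>0$.

Let $Z^\circ\subset Z_i$ be the open set where $\xi$ is nonzero on both $F_{i+1}$ and $F'_{i+1}$. It meets the support of $E$. So $M$ is the intermediate extension of $M|_{Z^\circ}$. Hence $M|_{Z^\circ}$ has socle and cosocle $E|_{Z^\circ}$, and is not simple. Now $Z^\circ$ is a homogeneous bundle over $V^*\setminus0$. Fix $\xi\neq0$, put $H=\ker\xi$, and choose $v$ with $\xi(v)=1$. Shifted restriction to the fibre $\mathcal V$ over $\xi$ is an equivalence onto the perverse sheaves equivariant for the connected stabilizer $H\rtimes GL(H)$.

A flag $F$ with $F_i\subset H$ and $F_{i+1}\not\subset H$ is the same as the flag $\bar F=F\cap H$ together with a vector $u\in H/\bar F_{i+1}$. The correspondence is $F_j=\bar F_j+k(v+u)$ for $j>i$. So $\mathcal V$ is the vector bundle with fibre $H/\bar F_{i+1}\oplus H/\bar F'_{i+1}$ over the pairs of flags in $H$ of type $(a_1,\dots,a_{i+1}-1,\dots,a_t)$. The group $GL(H)$ acts linearly, and $H$ acts by diagonal translations.

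Apply the Fourier transform on $\mathcal V$. For $p>0$ this is the Fourier-Deligne transform \cite{KL}. For $k=\mathbb C$ it is the Fourier-Sato transform \cite{Br}, which applies because the centre of $GL(H)$ acts by homotheties. In both cases it is an equivalence preserving perversity and $GL(H)$-equivariance. On each fibre of $\mathcal V$ our sheaf is pulled back from the quotient by the image of $H$. So its transform is supported on the annihilator
\[
\{(\eta,\eta')\in\bar F_{i+1}^\perp\oplus(\bar F'_{i+1})^\perp:\ \eta+\eta'=0\},
\]
which is the variety $Z_{i+1}$ for $H$. The constant perverse sheaf on $\{\bar F=\bar F',\ u=u'\}$ goes to the sheaf $E$ on that variety. We have produced a loop for $H$, contradicting the induction hypothesis.
\end{proof}

\subsection{End of the proof}
Fix $m$. For a triple $\tau=(\lambda,O,K)$ as in the theorem, with $d_\lambda=m$, put $F_\tau=\Phi_OK$. By Corollary \ref{exact}, every perverse kernel on $X_\lambda\times Y$ defines a $t$-exact functor on $\bD_m(X_\lambda)$. So $F_\tau\in\cA_m(Y)$.

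\smallskip\noindent
\emph{Step 1: $\Hom(F_\tau,F_{\tau'})=0$ for $\tau\neq\tau'$, and $\End(F_\tau)$ is a division ring.}
Write $\tau'=(\lambda',O',K')$. Let $\cM$ be the kernel of $\Phi_{O'}$ followed by the right adjoint of $\Phi_O$. Then $\Hom(F_\tau,F_{\tau'})=\Hom(K,\Phi_\cM K')$, computed in $\bD_m$. If $\lambda\neq\lambda'$, then $\Phi_\cM K'=0$ in $\bD_m$, by Lemma \ref{count}(1) and Corollary \ref{ideal}.

Let $\lambda=\lambda'$. The functor $\cK\mapsto\Phi_\cK K'$, from perverse kernels on $X_\lambda\times X_\lambda$ to $\cA_m(X_\lambda)$, is exact. By the same two results it kills every simple kernel except $\one$. Lemma \ref{loop} therefore gives $\pH^j\Phi_\cM K'\simeq(K')^{\oplus e_j}$, where $e_j$ is the multiplicity of $\one$ in $\pH^j\cM$. A right adjoint of a $t$-exact functor is left $t$-exact, so $e_j=0$ for $j<0$. Hence
\[
\Hom(F_\tau,F_{\tau'})\simeq\Hom(K,K')^{\oplus e_0}.
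\]
The integer $e_0$ depends only on $O$ and $O'$. Taking $K=K'=\Lambda_x$ and using Lemma \ref{kernels}(1), we get $e_0=1$ if $O=O'$ and $e_0=0$ otherwise. Finally, the ring map from the division ring $\End(K)$ to $\End(F_\tau)$ is injective, and so bijective by dimension.

\smallskip
By a lemma of Ringel \cite[\S1.2]{Ri}, the iterated extensions of any family of objects with the two properties of Step 1 form a wide subcategory, whose simple objects are the members of the family. Call this subcategory $\cW\subset\cA_m(Y)$. It remains to show that $\cW=\cA_m(Y)$.

\smallskip\noindent
\emph{Step 2: let $O_1\subset Y^-\times X_\lambda$ and $O_2\subset X_\lambda\times Y$ satisfy $\gamma(O_1)=\gamma(O_2)=d_\lambda=m$, and let $y\in Y^-$. Then $F=\Phi_{O_2}\Phi_{O_1}\Lambda_y$ is simple in $\cA_m(Y)$.}
The object $F$ is one of the $F_\tau$. Duality acts on $\cA_m(Y)$ by (S4). By Lemma \ref{kernels}, $F$ and all its simple constituents are self-dual. So a simple subobject $S\subset F$ is also a quotient of $F$. The composite $F\to S\to F$ is nonzero, and hence invertible by Step 1. Thus $F=S$.

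\smallskip\noindent
\emph{Step 3: $\cW=\cA_m(Y)$.}
Let $O\subset Y^-\times Y$ have $\gamma(O)=m$, and choose $O_1,O_2$ as in Lemma \ref{count}(2). By Step 2 and Lemma \ref{kernels}(1), $\IC_O$ occurs exactly once in the kernel of $\Phi_{O_2}\Phi_{O_1}$, in degree $0$, and all other constituents have $\gamma<m$. By Corollary \ref{ideal}, $\Phi_OM\simeq\Phi_{O_2}(\Phi_{O_1}M)$ in $\bD_m(Y)$ for every sheaf $M$ on $Y^-$. This object has cohomology in $\cW$, since $\Phi_{O_2}$ is $t$-exact. Orbits with $\gamma(O)<m$ contribute zero to $\bD_m(Y)$. So Theorem \ref{general}(2) and \S\ref{wide} give $\cW=\cA_m(Y)$.

Together with Lemma \ref{count}(1), this proves Theorem \ref{flags}. \qed

\section{Proof of Theorem \ref{example}}

Let $V=k^N$ and $h(v,w)=\sum_iv_iw_i^p$. In $Q\subset\bG_r\times\bG_b$ consider
\[
Z=\{(U\subset W):\ h(U,W)=0\}.
\]

\subsection{The singular support}
In local frames $u_i$ of $U$ and $w_j$ of $W$, the locus $Z$ is cut out by the $rb$ functions $h(u_i,w_j)$. Their differentials are $h(du_i,w_j)$, since $p$-th powers have zero differential. At a point of $Z$ these are the pullbacks from $\bG_r$ of the covectors $v\mapsto h(v,w_j)u_i$, which are linearly independent. So $Z$ is smooth of dimension $\dim Q-rb=\dim\bG_b-r^2$, and these covectors span its conormal space in $Q$.

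Pullback of covectors along $p_1$ and $p_2$ respects moment maps. By (S2), for every $(W,A)\in SS(p_{2*}\Lambda_Z)$ there are therefore a subspace $U\subset W$ with basis $u_1,\dots,u_r$, and vectors $w'_1,\dots,w'_r\in W$, such that
\begin{equation}\label{shape}
A=\sum_ih(\,\cdot\,,w'_i)\,u_i,\qquad h(U,W)=0,\qquad h(W,w'_i)=0.
\end{equation}
The last condition expresses $AW=0$. In particular $A$ has rank at most $r$.

Choose $\zeta\in k$ with $\zeta^{p+1}=-1$. In the standard basis, let $U_0$ be spanned by $e_{2i-1}+\zeta e_{2i}$ for $1\leq i\leq r$, and let $W_0=U_0+\langle e_{2r+1},\dots,e_{r+b}\rangle$. Both radicals of $h$ on $W_0$ are equal to $U_0$. The stalk of $p_{2*}\Lambda_Z$ at $W_0$ is nonzero. Let $L$ be a constituent of $p_{2*}\Lambda_Z$ whose support contains $W_0$.

The support of $L$ has codimension at least $r^2$, so $\dim SS(L)_{W_0}\geq r^2$ by (S1). By \eqref{shape}, this fibre lies in the $r^2$-dimensional space spanned by the $h(\,\cdot\,,w)u$ with $u,w\in U_0$. So it equals that space. Hence $SS(L)$ has a component $C$ of generic rank $r$.

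\subsection{The level}
Suppose that $\gamma(L)\leq r(N-r)$. For $A\in\mu(C)$ of rank $r$, the fibre of $\mu$ is
\[
\Gamma_A=\{W:\im A\subset W\subset\ker A\}.
\]
It is irreducible of dimension $\dim\bG_b-r(N-r)$. Since $\dim C=\dim\bG_b$, we must have $\dim\mu(C)=r(N-r)$, and $C$ contains all of $\Gamma_A$ for general $A\in\mu(C)$.

Fix such an $A$. In \eqref{shape} we have $U=\im A$, and the span of the $w'_i$ is $U'=\{w:h(\ker A,w)=0\}$. Both depend only on $A$. So every $W\in\Gamma_A$ satisfies $U'\subset W$ and $h(U,W)=0$. As $r<b<N-r$, the members of $\Gamma_A$ have intersection $U$ and sum $\ker A$. Therefore $U'=U$, and
\[
\{v:h(v,U)=0\}=\ker A=\{v:h(U,v)=0\}.
\]
The two outer spaces are the orthogonals, for the dot product, of the images of $U$ under the $p$-th power map and under its inverse. So $U$ is defined over $\bbF_{p^2}$. There are finitely many such $U$, and each determines $\im A$ and $\ker A$. Thus $\dim\mu(C)\leq r^2<r(N-r)$, a contradiction.

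We conclude that $\gamma(L)>r(N-r)$. By Corollary \ref{image}, $L$ is not a constituent of any $\cR_{r,b}K$.

Finally let $r=1$. By \eqref{shape}, $A=h(\,\cdot\,,w)u$ with $h(u,u)=h(w,w)=h(u,w)=0$. The Fermat hypersurface $h(u,u)=0$ is irreducible and lies in no hyperplane, so such pairs $([u],[w])$ form a variety of dimension $2N-5$. Hence $\gamma(L)\leq2N-4$, and Theorem \ref{main}(4) gives equality. \qed

\medskip
Let $\rho$ be the largest rank of a covector in $SS(L)$, and $s$ the level of $L$. Remark \ref{charzero} gives $\rho\leq s$ and $s(N-s)\leq2\rho(N-\rho)$ in every characteristic. The example above has $\rho=1$ and $s=2$. We do not know the answer to the following.

\begin{question}
Is $s\leq2\rho$ for every nonzero sheaf on a Grassmannian in characteristic $p>0$?
\end{question}

\end{document}
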